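# Quasicrystalline ground states of every order in dipolar spin-orbit-coupled Bose–Einstein condensates in a toroidal trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine ground states of a two-component Rashba condensate with one dipolar component in a toroidal trap, in the Thomas–Fermi limit at strong spin-orbit coupling (SOC). The dipole-dipole interaction (DDI) is kept nonlocal, and no variational ansatz is made. At moderate DDI the ground state is a plane wave, a stripe or a square skyrmion crystal, with boundaries given in closed form. Above an explicit DDI threshold we prove that, for every $N\ge2$, there is an open window of SOC strengths in which all ground states consist locally of $N$ standing waves at equal angles. For $N\ge4$ these are $2N$-fold quasicrystals. In the dipole-dominated regime a density-limiting term is included to prevent collapse, and the results do not depend on its form.

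## 1. Introduction

The DDI gives a Bose–Einstein condensate (BEC) an interaction that depends on the momentum transfer [1]. In a thin layer with perpendicular dipoles it is repulsive at long wavelengths and attractive at short ones [2]. It therefore matters most when the condensate occupies widely separated momenta.

Rashba SOC produces this situation, because its single-particle minima form a ring. For contact interactions, numerical and variational studies find plane-wave and stripe phases [3,4], and a toroidal trap adds further structures [5]. Yang, Wang and Wen [6] computed the phase diagram of a toroidal Rashba BEC with one dipolar component, replacing the DDI by a contact term. Later simulations added rotation [7] and, in a harmonic trap, quantum fluctuations [8].

The closest earlier work is that of Gopalakrishnan, Martin and Demler [9]. They predicted that a nonlocal DDI can select quasicrystals on the Rashba ring. They treated a spin-independent interaction and compared superpositions of paired plane waves. In their phase diagram, states with four or six pairs never occur. More recent quasicrystal proposals use engineered interactions and variational or numerical minimization [10,11]. None of these calculations proves optimality among all states.

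In this work we restore the nonlocal DDI in the model of Ref. [6] and derive its strong-SOC phases analytically. The main result is an infinite family of exact ground states, one for each $N\ge2$, all reached by varying the SOC at fixed DDI. We do not treat the weak-SOC part of the diagram of Ref. [6]. Section 2 introduces the model, Sec. 3 gives the phases and their spin textures, and Sec. 4 concludes. Two proofs are placed in appendices.

## 2. Model

We use the dimensionless units of Ref. [6]. Write $\rho_j=|\psi_j|^2$, $n=\rho_1+\rho_2$, $\partial=\partial_x-i\partial_y$ and $\bar\partial=\partial_x+i\partial_y$. Measured from the single-particle minimum $-k^2/2$, the Gross–Pitaevskii energy is

$$
E=\frac12\int\Big(|\bar\partial\psi_1-k\psi_2|^2+|\partial\psi_2+k\psi_1|^2\Big)
+\Lambda\int\Big[Vn+\tfrac12\rho_1(U*\rho_1)+\tfrac12\beta_{22}\rho_2^2+\beta_{12}\rho_1\rho_2+R(n)\Big],\tag{1}
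$$

with $\int n=1$ and $V=\frac12V_0(r^2-r_0)^2$. Here $k$ is the SOC strength, and $\Lambda\to\infty$ is the Thomas–Fermi (TF) limit.

For a layer of thickness $a_z$ and relative DDI strength $\varepsilon=\varepsilon_{dd}$, the kernel is [2]

$$
\hat U(q)=b+c\,G(qa_z/\sqrt2),\qquad b=\beta_{11}(1-\varepsilon),\quad c=3\beta_{11}\varepsilon,
$$

$$
G(x)=1-\sqrt\pi\,x\,e^{x^2}\operatorname{erfc}x=\int_0^\infty\frac{e^{-\xi x^2}\,d\xi}{2(1+\xi)^{3/2}}.\tag{2}
$$

Reference [6] uses the constant $\beta_{11}(1+\varepsilon)$ instead. We assume throughout that

$$
\beta_{11},\beta_{22},\beta_{12}>0,\qquad 0<\varepsilon\le\varepsilon_{\max}=1+\frac{\beta_{22}+2\beta_{12}}{\beta_{11}}.\tag{3}
$$

For $\varepsilon<1$ we may take $R=0$. For $\varepsilon>1$ and large $\Lambda$, the energy without $R$ is unbounded below, as one sees by shrinking $\psi_1$ to a point. For $\varepsilon\ge1$ we therefore take any continuous $R\ge0$ that vanishes for $n\le n_c$ and satisfies $R(n)/n^2\to\infty$. The threshold $n_c$ will lie above the peak density of the patterns we find.

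The kinetic term vanishes for $\psi=\sqrt{n/2}\,(u,v)(k\mathbf r)$ with constant $n$, provided

$$
\nabla^2u+u=0,\qquad v=\bar\partial u .\tag{4}
$$

A *ring state* is a stationary ergodic random solution of Eq. (4) with $\langle|u|^2\rangle=1$ and $\langle|u|^4\rangle<\infty$. This class contains all finite superpositions of plane waves, as well as disordered states with continuous momentum distributions. Theorem 3 shows that it contains every competitor that matters in the trap. The states that will be selected are the plane wave and

$$
u_N=e^{i\chi}\sqrt{2/N}\,\sum_{j=1}^N\cos(\mathbf p_j\cdot\mathbf r+\chi_j),\tag{5}
$$

where $\mathbf p_j$ is the unit vector at angle $\theta_0+j\pi/N$, and $\theta_0,\chi,\chi_j$ are arbitrary.

Put $\kappa=ka_z$. Two ring momenta at angle $\varphi$ interact through

$$
W(\varphi)=b+c\,\mathcal G(\varphi),\qquad \mathcal G(\varphi)=G\big(\kappa\sqrt{1-\cos\varphi}\big).
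$$

By Eq. (2), $W$ is an increasing convex function of $\cos\varphi$. We define

$$
W_\pm(\varphi)=\tfrac12[W(\varphi)\pm W(\pi-\varphi)],\qquad w=W(\pi/2),\qquad a=\tfrac12[W(\pi)+\beta_{22}-2\beta_{12}].
$$

Then $W_+\ge w\ge W(\pi)$, and Eq. (3) gives $a+2\beta_{12}>0$. We write the quartic energy density of a ring state, in units of $\Lambda$, as

$$
\tfrac18n^2\,[\,W(0)+\beta_{22}+2\beta_{12}+\Phi\,].\tag{6}
$$

The task is to minimize $\Phi$.

For the spin texture we use $\mathbf S=\psi^\dagger\boldsymbol\sigma\psi/n$ and the charge $Q=\frac1{4\pi}\int\mathbf S\cdot(\partial_x\mathbf S\times\partial_y\mathbf S)$.

## 3. Results and discussion

Our method is to express $\Phi$ exactly through the momentum distribution and then bound it from below. Define measures $\mu$ and $\nu$ on the unit circle by

$$
\langle u(\mathbf r+\mathbf y)\bar u(\mathbf r)\rangle=\int e^{i\mathbf p\cdot\mathbf y}d\mu,\qquad
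\langle u(\mathbf r+\mathbf y)u(\mathbf r)\rangle=\int e^{i\mathbf p\cdot\mathbf y}d\nu .
$$

The measure $\nu$ is even. We identify opposite momenta and write, for $0\le\theta<\pi$,

$$
d\mu(\theta)=\tfrac{1+\sigma}2\,dP,\qquad d\mu(\theta+\pi)=\tfrac{1-\sigma}2\,dP,\qquad d\nu(\theta)=\tfrac z2\,dP .
$$

Thus $P$ is the probability distribution of directions, $\sigma(\theta)$ is the imbalance between opposite momenta, and $z(\theta)$ is their pairing amplitude. Positivity of the covariance of $(u,\bar u)$ gives $\sigma^2+|z|^2\le1$.

Let $[\![X]\!]=\iint_{\theta\ne\theta'}X\,dP\,dP'$, let $\varphi=\theta-\theta'$, and let $\zeta=\sum_\theta P\{\theta\}^2|z(\theta)|^2$, summed over the atoms of $P$.

**Lemma.** *For every ring state, $\sigma^2+|z|^2=1$ at the atoms of $P$, and*

$$
\Phi=a\zeta+\big[\!\big[\,W_+(1+\operatorname{Re}z\bar z')+W_-\sigma\sigma'+\beta_{22}(1+\operatorname{Re}z\bar z'e^{2i\varphi})+2\beta_{12}\sigma\sigma'\cos\varphi\,\big]\!\big].\tag{7}
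$$

The proof is in Appendix A. In particular $\Phi=0$ for the plane wave, $\Phi=a$ for the stripe $u_1$, and $\Phi=a/2+w$ for the square lattice $u_2$.

To bound Eq. (7), introduce

$$
A=\int z\,dP,\quad B=\int ze^{2i\theta}dP,\quad M=\int\sigma e^{i\theta}dP,\quad \Delta=\int|\sigma|\,dP,\quad s=1-\Delta^2 .
$$

They satisfy $|A|^2,|B|^2\le s$ and $|M|\le\Delta$. Let $\varphi^*=\varphi$ if $\sigma\sigma'\ge0$, and $\varphi^*=\pi-\varphi$ otherwise. Since $|\sigma\sigma'|+|zz'|\le1$, the following quantities are nonnegative:

$$
\Xi=1-|\sigma\sigma'|+\operatorname{Re}z\bar z',\qquad
I=[\![1-|\sigma\sigma'|+\operatorname{Re}z\bar z'e^{2i\varphi}]\!],\qquad
J=[\![\,|\sigma\sigma'|(1+\cos\varphi^*)]\!].
$$

Adding and subtracting the diagonal $\theta=\theta'$ gives

$$
[\![\Xi]\!]=s+|A|^2-2\zeta,\qquad I=s+|B|^2-2\zeta,\qquad 2[\![\,|\sigma\sigma'|\,]\!]=\Delta^2-|M|^2+J.\tag{8}
$$

Equation (7) can now be regrouped as

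$$
\Phi=a\zeta+[\![W_+\Xi]\!]+\beta_{22}I+\big[\!\big[\,|\sigma\sigma'|\,\{W(\varphi^*)+\beta_{22}+2\beta_{12}\cos\varphi^*\}\big]\!\big].
$$

The expression in braces is at least $2a+2\beta_{12}(1+\cos\varphi^*)$. Hence

$$
\Phi\ge a\zeta+[\![W_+\Xi]\!]+\beta_{22}I+a(\Delta^2-|M|^2)+(a+2\beta_{12})J.\tag{9}
$$

All the phases follow from this inequality.

### 3.1 Ground-state structures

Set

$$
G_1=G(\kappa),\quad G_2=G(\sqrt2\kappa),\quad \Gamma=1+G_2-4G_1,\quad
\varepsilon_*=1+\frac{3\beta_{22}+2\beta_{12}}{3\beta_{11}} .
$$

Table I shows the resulting phase diagram for the couplings of Ref. [6]. For these, $\varepsilon_*=23/6$ and $\varepsilon_{\max}=13/2$. The numbers $\tau_N^\pm(\kappa)$ are defined in Eq. (11).

**Table I.** Ground states for $\beta_{11}=100$, $\beta_{22}=150$, $\beta_{12}=200$ and $0<\varepsilon\le13/2$.

| Ground state | Region |
|---|---|
| Plane wave | $\varepsilon(3G_2-1)>3/2$ |
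| Stripe $u_1$ | $\varepsilon(3G_2-1)<3/2$ and $\varepsilon\Gamma<11/6$ |
| Square crystal $u_2$ | $11/6<\varepsilon\Gamma<23/6$ |
| $u_N$, any $N\ge2$ | $4\tau_N^-<1+G_2-23/(6\varepsilon)<4\tau_N^+$ |

We begin with moderate DDI.

**Theorem 1.** *Let $\varepsilon\Gamma<\varepsilon_*$. Then the minimum of $\Phi$ over ring states is $\min\{0,\ a,\ a/2+w\}$. When one of these three numbers is strictly the smallest, the minimizers are exactly the plane waves, the stripes $u_1$, or the square lattices $u_2$, respectively.*

*Proof.* The hypothesis is equivalent to $\beta_{22}+w>a/2$. It holds automatically when $w\ge0$.

For $\theta\ne\theta'$ we have $\cos\varphi^*>-1$. So $J=0$ forces the measure $|\sigma|P$ to be zero or a single atom, and then $|M|=\Delta$.

Suppose first that $w\ge0$ and $a>0$. Every term in Eq. (9) is nonnegative, so $\Phi\ge0$. Equality requires $\zeta=I=J=0$. Then $\Delta=1$ by Eq. (8), and the state is a plane wave.

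In all other cases put $w_-=\min(w,0)$, so that $\beta_{22}+w_--a/2>0$. By Eq. (8),

$$
[\![W_+\Xi]\!]\ge w_-[\![\Xi]\!]\ge w_-(s-|B|^2+I),\qquad \zeta=\tfrac12(s+|B|^2-I).
$$

Inserting these in Eq. (9) gives

$$
\Phi\ge a\,(|B|^2+\Delta^2-|M|^2)+\Big(\frac a2+w_-\Big)(s-|B|^2)+\Big(\beta_{22}+w_--\frac a2\Big)I+(a+2\beta_{12})J.\tag{10}
$$

The three numbers $|M|^2$, $|B|^2+\Delta^2-|M|^2$ and $s-|B|^2$ are nonnegative and sum to one. Thus $\Phi\ge\min\{0,a,a/2+w_-\}$, which is the stated value.

Equality requires $I=J=0$, with all the weight on the smallest coefficient.

- If $0$ is smallest, then $\Delta=1$, which gives a plane wave.
- If $a$ is smallest, then $|B|=s=\zeta=1$, which gives a stripe.
- If $a/2+w$ is smallest, then $w<0$, and equality gives $\Delta=B=0$, $\zeta=1/2$ and $|A|=1$. So $z$ is a constant of modulus one. The condition $I=[\![1+\cos2\varphi]\!]=0$ confines $P$ to two perpendicular directions, and $\zeta=1/2$ makes their weights equal. ∎

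The same proof applies to the constant kernel $\beta_{11}(1+\varepsilon)$. It then yields only stripes and plane waves, separated by the criterion found variationally in Refs. [3,4]. For the couplings of Table I, that boundary is $\varepsilon=3/2$. The crystals at positive $\varepsilon$ therefore depend on the nonlocality of the DDI.

We now move to strong DDI. As a function of $y=\cos2\varphi$, the symmetrized kernel $\mathcal G_+=\frac12[\mathcal G(\varphi)+\mathcal G(\pi-\varphi)]$ is

$$
\mathcal G_+(y)=\int_0^\infty e^{-\xi\kappa^2}\cosh\!\Big(\xi\kappa^2\sqrt{\tfrac{1+y}2}\Big)\frac{d\xi}{2(1+\xi)^{3/2}} .
$$

All its derivatives are positive on $[-1,1)$. Its divided differences are therefore positive and increasing in each argument.

Fix $N\ge2$. Let $y_1\le\dots\le y_{N-1}$ be the numbers $\cos(2\pi j/N)$, $1\le j\le N-1$, listed with multiplicity. Put $\Pi_r(y)=\prod_{i\le r}(y-y_i)$, with $\Pi_0=1$. Define the divided differences

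$$
\lambda_r=\mathcal G_+[y_1,\dots,y_{r+1}]\quad(0\le r\le N-2),\qquad \lambda_{N-1}=\mathcal G_+[y_1,\dots,y_{N-1},-1],
$$

and set

$$
\tau_N^-=\sum_{r=0}^{N-2}\lambda_r\Pi_r(1),\qquad
\tau_N^+=\tau_N^-+\lambda_{N-1}\Pi_{N-1}(1),\qquad
\tau_*=\frac14\Big(1+G_2-\frac{\varepsilon_*}\varepsilon\Big).\tag{11}
$$

**Theorem 2.** *Let $N\ge2$.*

*(i) If $\tau_N^-<\tau_*<\tau_N^+$, the minimizers of $\Phi$ over ring states are exactly the states $u_N$.*

*(ii) If $\tau_*>\tau_N^-$, every ring state with $\Phi\le\Phi(u_N)$ satisfies $\sum_\theta P\{\theta\}^2\le1/N$. In particular, it occupies at least $N$ directions.*

*Proof.* We use the interpolation method by which Cohn and Kumar proved the optimality of regular polygons [12]. In their problem the number of points is fixed and the weights are equal. Here the number, the weights, the imbalances and the pairing phases are all free.

For $0\le t<\lambda_{N-1}$ put

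$$
f(\varphi)=b+c\Big[\sum_{r=0}^{N-2}\lambda_r\Pi_r(y)+t\,\Pi_{N-1}(y)\Big].
$$

Newton's interpolation formula gives, for $y<1$,

$$
W_+-f=c\,\big(\mathcal G_+[y_1,\dots,y_{N-1},y]-t\big)\,\Pi_{N-1}(y),\qquad
\Pi_{N-1}=2^{1-N}\frac{\sin^2N\varphi}{\sin^2\varphi}.
$$

Hence $f\le W_+$ for $0<\varphi<\pi$, with equality exactly at the multiples of $\pi/N$.

Next we show that each $\Pi_r$ has nonnegative Fourier coefficients in $\varphi$. For $r\equiv N-1\pmod 2$ and $r\le N-1$, let $Q_r(X)$ be the monic polynomial whose zeros are the $r$ $N$th roots of unity closest to $-1$. By the $q$-binomial theorem, its coefficient of $X^l$ is

$$
\prod_{i=1}^{l}\frac{\sin[\pi(r-i+1)/N]}{\sin(\pi i/N)}>0 .
$$

With $X=e^{2i\varphi}$ we have $(2X)^r\Pi_r=Q_r^2$ and, for $r\le N-3$, $(2X)^{r+1}\Pi_{r+1}=Q_rQ_{r+2}$. Together with $\Pi_0=1$, this covers every $\Pi_r$. Consequently

$$
f=\sum_{m=0}^{N-1}f_m\cos2m\varphi,\qquad f_m\ge0\quad(m\ge1),
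$$

and these inequalities are strict when $t>0$. In particular $f\le f(0)$ and $f_0\le f(0)$.

The definitions give $a/2-\beta_{22}=b+c\tau_*$. Therefore

$$
\delta\equiv a-2f(0)-2\beta_{22}=2c\,\big[\tau_*-\tau_N^--t\,\Pi_{N-1}(1)\big].
$$

In case (i) choose $t>0$ so that $\delta=0$. In case (ii) choose $t=0$, so that $\delta>0$. In both cases

$$
a/2-\beta_{22}\ge f(0)\ge f(\pi/N)\ge W(\pi)=2a-\beta_{22}+2\beta_{12}.
$$

It follows that $a<0$ and $f_0<0$.

Let $\hat P_m=\int e^{2im\theta}dP$. We use $\Xi\ge0$, restore the diagonal, and apply $|A|^2\le s$:

$$
[\![W_+\Xi]\!]\ge[\![f\,\Xi]\!]\ge f_0+\sum_{m\ge1}f_m|\hat P_m|^2-f(0)\Delta^2+f_0(1-\Delta^2)-2f(0)\zeta .
$$

Insert this in Eq. (9), together with $I\ge1-\Delta^2-2\zeta$, $\ -a|M|^2\ge0$, $\ J\ge0$ and $f_0\le f(0)$. The result is

$$
\Phi\ge2f_0+\beta_{22}+\delta\zeta+(\beta_{22}+\delta)\Delta^2+\sum_{m=1}^{N-1}f_m|\hat P_m|^2.\tag{12}
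$$

For $u_N$ every step is an equality, so $\Phi(u_N)=2f_0+\beta_{22}+\delta/N$.

In case (i), Eq. (12) shows that $u_N$ is a minimizer. Any other minimizer has $\Delta=0$ and $|A|=1$, so $z$ is a constant of modulus one and $\Xi=2$. Equality in $f\le W_+$ confines $P$ to $N$ equally spaced directions. The conditions $\hat P_1=\dots=\hat P_{N-1}=0$ make the weights equal. The state is therefore of the form (5).

In case (ii), $\Phi\le\Phi(u_N)$ implies $\zeta+\Delta^2\le1/N$. By the Lemma, $\sum_\theta P\{\theta\}^2\le\zeta+\Delta^2$. ∎

**Corollary.** *Fix any couplings satisfying Eq. (3) with $\varepsilon>\varepsilon_*$. For every $N\ge2$ there is a nonempty open interval of $\kappa=ka_z$ in which the states $u_N$ are the only minimizers.*

*Proof.* The numbers $\tau_N^\pm$ are finite combinations of values and derivatives of $\mathcal G_+$ at fixed points $y<1$. They are continuous in $\kappa$. By dominated convergence, $\tau_N^\pm$ and $G_2$ tend to $1$ as $\kappa\to0$, and to $0$ as $\kappa\to\infty$. Hence $\frac12(\tau_N^-+\tau_N^+)-\tau_*$ is positive for small $\kappa$ and negative for large $\kappa$. Near one of its zeros, Theorem 2(i) applies. ∎

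For example, at $\varepsilon=6$, the value used in Figs. 3(a)–3(c) of Ref. [6], every order $N\ge2$ occurs. The windows move to large SOC as $N$ grows. Indeed $\tau_N^-\ge\mathcal G_+|_{\varphi=\pi/N}$ implies $\mathcal G(\pi/N)<1/2$ in the $N$th window, so there $\kappa$ exceeds a fixed multiple of $N$.

For fixed $N$ and large $\kappa$ we have $\mathcal G_+\simeq1/[\kappa^2(1-y)]$. Up to errors $O(\kappa^{-4})$, the window is then

$$
\frac{8N^2-11}{12\kappa^2}<1-\frac{\varepsilon_*}{\varepsilon}<\frac{8N^2+13}{12\kappa^2}.
$$

These windows are sufficient conditions and leave gaps. We have not located the transitions inside the gaps. Part (ii) still applies there, and shows that the number of occupied directions diverges as $\kappa\to\infty$ at fixed $\varepsilon>\varepsilon_*$.

Finally we return to the toroidal trap. Suppose that Theorem 1 or 2 selects a single family of patterns, and let $\mathcal P$ be the set of pairs $(u,v)$ in that family. Put

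$$
g=\tfrac14[W(0)+\beta_{22}+2\beta_{12}+\min\Phi].
$$

This constant is positive. The variance of $|u_N|^2$ is $2-3/(2N)$, so $4g\ge W(0)+2\min(b,0)$, and $W(0)+2b=3\beta_{11}$.

Let $n_{\rm TF}=(\mu_{\rm TF}-V)_+/g$ be the normalized minimizer of $\int(Vn+gn^2/2)$, and let $e_{\rm TF}$ be the minimum value. While the central hole is open,

$$
\mu_{\rm TF}=\Big(\frac{9g^2V_0}{32\pi^2}\Big)^{1/3},\qquad e_{\rm TF}=\tfrac35\mu_{\rm TF}.
$$

**Theorem 3.** *Fix $\kappa$ and the couplings as above. If $R\ne0$, let $n_c>N\max n_{\rm TF}$, with $N=1$ for the plane wave. Let $\Lambda\to\infty$ and $\Lambda/k^2\to0$. Then $\inf E=\Lambda[e_{\rm TF}+o(1)]$.*

*Moreover, let $\psi$ be any normalized states with $E\le\Lambda[e_{\rm TF}+o(1)]$. For each $L$, the distance in $L^4(|\mathbf y|<L)$ from $\psi(\mathbf r+\mathbf y/k)$ to the set $\sqrt{n_{\rm TF}(\mathbf r)/2}\;\mathcal P$ tends to zero in measure, as a function of $\mathbf r$ on bounded sets.*

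The proof is in Appendix B. Outside a vanishing fraction of the cloud, the trapped ground state is thus locally the pattern of Table I with the TF amplitude. The theorem does not fix how the orientation of the pattern varies across the cloud.

### 3.2 Spin textures

For the plane wave and the stripe, the topological charge density vanishes. For $u_N$ we may remove the global phase and take $u$ real. In the rescaled coordinates,

$$
(S_x,S_y)=\frac{2u\nabla u}{u^2+|\nabla u|^2},\qquad S_z=\frac{u^2-|\nabla u|^2}{u^2+|\nabla u|^2}.
$$

The spin points down on the nodal lines of $u$, and up at the critical points between them.

Consider a bounded nodal cell with $\nabla u\ne0$ on its boundary. Its charge is the degree of $\mathbf S$. Counting preimages of the up direction gives the sum of the indices of $\nabla u$ in the cell. By the Poincaré–Hopf theorem, this is the Euler characteristic of the cell. Each simply connected cell of this kind is therefore a skyrmion with $Q=1$.

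For $u_2=\cos x+\cos y$, the cell $|x|+|y|<\pi$ contains one critical point. The spin tends to the down direction also at the corners, where $u/|\nabla u|\to0$. So $u_2$ is a square skyrmion crystal with unit charge per area $2\pi^2/k^2$.

The density $|u_N|^2$ has Bragg peaks at the differences of the $2N$ momenta $\pm k\mathbf p_j$. Relative to the central peak, their intensities are $1/(4N^2)$ on the circle of radius $2k$, and $1/N^2$ inside it. This diffraction pattern has $2N$-fold symmetry, which no periodic structure can have for $N\ge4$. The octagonal, decagonal, dodecagonal and higher phases are therefore quasicrystals, distinguishable by their $2N$ equal momentum peaks.

## 4. Conclusion

We have derived strong-SOC ground states of a toroidal Rashba BEC with one dipolar component, keeping the nonlocal DDI and allowing arbitrary competing states. For $\varepsilon\Gamma<\varepsilon_*$ the phase diagram is complete and consists of a plane wave, a stripe and a square skyrmion crystal. For $\varepsilon_*<\varepsilon\le\varepsilon_{\max}$, varying the SOC alone produces ground states of $2N$-fold order for every $N\ge2$. This establishes, in the present model, the quasicrystal mechanism proposed in Ref. [9], and includes the orders $N=4$ and $6$ that are absent there. The transitions between consecutive windows and the large-scale arrangement of domains remain open.

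## Appendix A: Proof of the Lemma

The underlying geometry is that a chord of a circle essentially determines its endpoints. It is used in Zygmund's $L^4$ estimate [13] and in the division into forward and pairing channels in Ref. [9].

Let $S_F$ be the spectral measure of a stationary field $F$. We use two facts:

- The spectrum of a product lies in the sum of the spectra of its factors.
- If the spectra of $F$ and $\bar F'$ meet only at the origin, ergodicity gives $\langle FF'\rangle=\langle F\rangle\langle F'\rangle$.

Derivatives and smooth filterings of $u$ are convolutions of $u$ with Schwartz functions, so they have finite fourth moments.

*Atoms.* Let $\hat u_{\mathbf p}$ be the spatial mean of $ue^{-i\mathbf p\cdot\mathbf r}$. The quantities $|\hat u_{\mathbf p}|^2$ and $\hat u_{\mathbf p}\hat u_{-\mathbf p}$ are translation invariant, hence constant. They equal $\mu\{\mathbf p\}$ and $\nu\{\mathbf p\}$, respectively. Thus $|\nu\{\mathbf p\}|^2=\mu\{\mathbf p\}\mu\{-\mathbf p\}$, which is the first claim. The same formulas recover Eq. (5) from its data $(P,\sigma,z)$.

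*The region $0<q<2$.* Take ring momenta $\mathbf p_0\ne\pm\mathbf p_0'$ and small arcs $\alpha,\alpha'$ around them. Let $u_{\pm\alpha}$ and $u_{\pm\alpha'}$ be $u$ smoothly filtered to these arcs and their opposites, with multiplier one near the centers. Near $\mathbf p_0-\mathbf p_0'$, the field $\rho=|u|^2$ has the same Fourier content as

$$
u_\alpha\bar u_{\alpha'}+u_{-\alpha'}\bar u_{-\alpha}.
$$

Near $\mathbf p_0+\mathbf p_0'$, the field $u^2$ has the same content as $2u_\alpha u_{\alpha'}$.

Each term in the covariances of these fields is a product of two factors, with spectra in $\alpha-\alpha$ and $\alpha'-\alpha'$. An example is

$$
[u_\alpha(\mathbf r+\mathbf y)u_{-\alpha}(\mathbf r)]\;[\bar u_{\alpha'}(\mathbf r+\mathbf y)\bar u_{-\alpha'}(\mathbf r)].
$$

Chords of $\alpha$ and $\alpha'$ are never parallel, so these spectra meet only at the origin and the means factorize. Therefore, on $0<q<2$:

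- $S_\rho$ is the image of $\mu\otimes\mu+\nu\otimes\bar\nu$ under $\mathbf p-\mathbf p'$.
- $S_{u^2}$ is the image of $2\mu\otimes\mu$ under $\mathbf p+\mathbf p'$.

At the origin, $S_\rho\{0\}=1$ and $S_{u^2}\{0\}=|A|^2$. Both measures vanish for $q>2$.

*The circle $q=2$.* Equation (4) gives

$$
|v|^2=\rho+\tfrac12\nabla^2\rho-2\operatorname{Im}(\partial_x\bar u\,\partial_yu).
$$

Write $u=u_1+iu_2$ with $u_1,u_2$ real. Then $\rho$ times the last term has zero mean, because

$$
\rho\,du_1\wedge du_2=\tfrac14\,d\big[\rho\,(u_1du_2-u_2du_1)\big].
$$

Also $\bar\partial u^2=2uv$. Hence

$$
\langle|u|^2|v|^2\rangle=\int\Big(1-\frac{q^2}2\Big)dS_\rho=\int\frac{q^2}4\,dS_{u^2}.\tag{A1}
$$

Both measures have total mass $\langle|u|^4\rangle$, so $\int\frac{q^2}2dS_\rho=\int(1-\frac{q^2}4)dS_{u^2}$. On inserting the formulas above, the $\mu\otimes\mu$ terms cancel, leaving

$$
2S_\rho\{q=2\}=|A|^2-\iint_{\mathbf p'\ne\pm\mathbf p}(1-\mathbf p\cdot\mathbf p')\,d\nu\,d\bar\nu'.
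$$

Because $\nu$ is even, the unrestricted integral equals $|A|^2$. Only the pairs $\mathbf p'=-\mathbf p$ contribute to the difference, and so

$$
S_\rho\{q=2\}=\sum_{\mathbf p}|\nu\{\mathbf p\}|^2=\zeta/2 .
$$

*The energy.* The field $v$ also solves the Helmholtz equation, with the same $\mu$ and with $\nu$ replaced by $e^{2i\theta}\nu$. By Eqs. (6) and (A1), with $1-q^2/2=\cos\varphi$,

$$
\Phi=\int_{q\ne0}(W+2\beta_{12}\cos\varphi)\,dS_{|u|^2}+\beta_{22}\int_{q\ne0}dS_{|v|^2}.
$$

The circle $q=2$ contributes $a\zeta$. In $S_{|u|^2}$, a pair of directions $\theta\ne\theta'$ carries weight $\frac12(1+\sigma\sigma'+\operatorname{Re}z\bar z')$ at angle $\varphi$, and weight $\frac12(1-\sigma\sigma'+\operatorname{Re}z\bar z')$ at angle $\pi-\varphi$. In $S_{|v|^2}$ the same holds with $z\bar z'$ replaced by $z\bar z'e^{2i\varphi}$. Summing gives Eq. (7). ∎

## Appendix B: Proof of Theorem 3

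*Upper bound.* Choose a smooth, compactly supported real $h$ with $\int h^2=1$ and $h^2$ close to $n_{\rm TF}$ in $L^2$. If $R\neq0$, require also $Nh^2<n_c$. For $(u,v)\in\mathcal P$, take

$$
\psi=h(\mathbf r)\,(u,v)(k\mathbf r)/\sqrt2,
$$

normalized by a factor tending to one. By Eq. (4), its kinetic energy is $O(1)$. Since $|u|^2+|v|^2\le2N$, the term $R$ vanishes for large $k$. Averaging the oscillations gives $E/\Lambda\to\int(Vh^2+gh^4/2)$, which is arbitrarily close to $e_{\rm TF}$.

*Compactness.* We use probability measures on blown-up profiles, as in Refs. [14,15]. By Eq. (2), the nonlocal part of $U$ is $c$ times a probability density. The assumptions on $R$ give constants $c_0>0$ and $C_0$ such that

$$
\tfrac12b\rho_1^2+\tfrac12\beta_{22}\rho_2^2+R(n)\ge c_0n^2-C_0n.\tag{B1}
$$

So $E=O(\Lambda)$ implies that $\int n^2$ and $\int Vn$ are bounded, and that the kinetic term is $O(\Lambda)=o(k^2)$. In particular $\|\nabla\psi\|_2=O(k)$.

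Put $\psi_{\mathbf r}(\mathbf y)=\psi(\mathbf r+\mathbf y/k)$. For each $L$, the integral over $\mathbf r$ of $\|\psi_{\mathbf r}\|^2_{H^1(|\mathbf y|<L)}$ is bounded. The embedding $H^1_{\rm loc}\subset L^4_{\rm loc}$ is compact. Hence, along a subsequence, the image of Lebesgue measure under $\mathbf r\mapsto(\mathbf r,\psi_{\mathbf r})$ converges on bounded sets of $\mathbf r$ to a measure $d\mathbf r\,\mathbb P_{\mathbf r}$.

For almost every $\mathbf r$, the law $\mathbb P_{\mathbf r}$ has three properties:

- It is translation invariant, since a fixed shift of $\mathbf y$ moves $\mathbf r$ only by $O(1/k)$.
- It is carried by solutions of Eq. (4), since the kinetic term is $o(k^2)$.
- It has a finite fourth moment, by Fatou's lemma.

Its ergodic components are therefore ring states multiplied by $\sqrt{n_\omega/2}$, with $n_\omega\ge0$.

The bound on $\int n^2$ shows that $\bar n(\mathbf r)=\mathbb E_{\mathbf r}n_\omega$ is the weak limit of $n$. The bound on $\int Vn$ shows that $\int\bar n=1$.

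*Lower bound.* Add $C_0n$ to the interaction energy density and average over $|\mathbf y|<1$. By Eq. (B1), the result is a nonnegative, lower semicontinuous function of the profile. Since $ka_z$ is fixed, this function does not depend on $k$. Passing to the limit, removing the added constant and dropping $R\ge0$, we obtain

$$
\liminf\frac E\Lambda\ge\int\Big\{V\bar n+\mathbb E_{\mathbf r}\Big[\frac g2n_\omega^2+\frac18n_\omega^2(\Phi_\omega-\min\Phi)\Big]\Big\}d\mathbf r .
$$

By the definition of $n_{\rm TF}$, the right side is at least

$$
e_{\rm TF}+\int\mathbb E_{\mathbf r}\Big[\frac g2(n_\omega-n_{\rm TF})^2+\frac18n_\omega^2(\Phi_\omega-\min\Phi)\Big]d\mathbf r .
$$

This proves the energy asymptotics.

If $E\le\Lambda[e_{\rm TF}+o(1)]$, both terms in the last integrand vanish. By Theorem 1 or 2, $\mathbb P_{\mathbf r}$ is then carried by $\sqrt{n_{\rm TF}(\mathbf r)/2}\;\mathcal P$. The distance to this set is a continuous function of $\mathbf r$ and the profile, so it tends to zero in measure. The argument applies to every subsequence, which completes the proof. ∎
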